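\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonlinear plate equations on the Heisenberg group]{The critical exponent for nonlinear plate equations\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in low dimension, the critical exponent for small data solutions to
\[ u_{tt}+L^2u+\nu L^\theta u_t=|u|^p, \]
where $L$ is the sub-Laplacian on the Heisenberg group $\Hh^n$, of homogeneous dimension $Q=2n+2$, and the damping is either absent ($\nu=0$) or non-effective ($\nu=1$, $1<\theta\le2$). Without damping, arbitrarily small solutions on $\Hh^1$ blow up for every $p>1$. With damping, the critical exponent is $(Q+2\theta)/(Q-2)$ for $n=1,2$, and also for $n=3$ if $\theta=2$. On $\Hh^1$ we obtain sharp lifespan estimates for $p>2$. The scaling exponent $(Q+2)/(Q-2)$, whose Euclidean counterpart is critical in low dimension, is not critical on any $\Hh^n$. The main tool is a positive travelling wave, the real part of a CR function, which we use as a test function.
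\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for the semilinear plate equation on the Heisenberg group,
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}+L^2u+\nu L^\theta u_t=|u|^p, & t>0,\ g\in\Hh^n,\\
u(0,g)=0,\\
u_t(0,g)=u_1(g).
\end{cases}
\end{equation}
Here $u$ is real-valued, $p>1$, $L\ge0$ is the sub-Laplacian and $\nu\in\{0,1\}$. The structural damping $L^\theta u_t$ is defined by the spectral theorem. It is called \emph{effective} if $\theta\in[0,1)$, since it then suppresses the oscillations at low frequencies, and \emph{non-effective} if $\theta\in(1,2]$.

We call $\bar p$ the \emph{critical exponent} if small data in $L^1$, with some additional regularity, give global solutions when $p>\bar p$, while arbitrarily small data may fail to do so when $1<p<\bar p$.

\subsection*{The Euclidean space: the scaling exponent is critical}

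Let $L=-\Delta$ on $\R^d$. In the effective case the solution behaves like the solution to a diffusion equation, and the critical exponent is $1+4/(d-2\theta)$, see~\cite{DAE17}.

In the non-effective case, estimates based on $L^2$, in the spirit of~\cite{DAR}, lead to the sufficient condition $p>(d+2\theta)/(d-2)$. This condition is not sharp. D'Abbicco and Ebert~\cite{DAE20} used the dispersion of the oscillating part of the kernel to prove that the critical exponent for $d=3,4$ is $(d+2)/(d-2)$, for every $\theta\in(1,2]$. This is the value predicted by scaling. In these dimensions it is also critical for the undamped plate~\cite{EL}.

\subsection*{The Heisenberg group: what is known}

In the effective case, the results on $\Hh^n$ mirror the Euclidean ones, with $d$ replaced by the homogeneous dimension $Q=2n+2$. Georgiev and Palmieri~\cite{GP} found the exponent $1+2/Q$ for the damped wave equation. Higher order operators with classical damping are studied in~\cite{DKMR}. Recently Phan and Cung~\cite{PC} treated structural damping in the effective range and at its endpoint. For~\eqref{eq:CP} with $\theta\in[0,1]$, their exponent is $1+4/(Q-2\theta)$.

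To our knowledge, the critical exponent has not been found on any $\Hh^n$ when the damping is non-effective or absent. The test function method~\cite{MP}, which Pohozaev and V\'eron~\cite{PV} applied to the wave operator on $\Hh^n$, gives nonexistence for~\eqref{eq:CP} up to the scaling exponent $(Q+2)/(Q-2)$. The Euclidean proof of existence above this value is not available. Indeed, Bahouri, G\'erard and Xu~\cite{BGX} observed that $e^{itL}$ has no dispersion: on CR functions, it is a translation along the center of the group.

\subsection*{The answer, in short}

We prove that this lack of dispersion changes the critical exponent. In low dimension, the critical exponent for non-effective damping is
\begin{equation}\label{eq:ptheta}
p_\theta=\frac{Q+2\theta}{Q-2}=\frac{n+1+\theta}{n}.
\end{equation}
Without damping, the critical exponent on $\Hh^1$ is infinite.

The difficult part is the nonexistence. It is not enough to know that some linear waves decay slowly, because the fundamental solution changes sign and the source $|u|^p$ might cancel them. We exclude this cancellation by means of the function
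\begin{equation}\label{eq:poisson}
\Re\frac{S}{S+w-it},\qquad w=\frac1n\Big(\frac{|z|^2}4+is\Big),\quad (z,s)\in\Hh^n,\quad S>0.
\end{equation}
It is a \emph{positive} solution to the free plate equation, and it travels along the center without changing shape. The damping acts on it only after a time of order $S^\theta$. We truncate~\eqref{eq:poisson} at a second scale $T\gg S$, keeping it positive, and we use the result as a test function. On $\Hh^1$ one application is enough. To cover the damped problem in higher dimension, we iterate along the scales $S,S^\theta,S^{\theta^2},\dots$

Testing against positive solutions to the adjoint equation is a known device for the wave equation~\cite{YZ}, and the iteration of lower bounds goes back to John~\cite{J}. The two are combined in~\cite{C} for strongly damped waves on $\R^d$. The complex profile $(1+w)^{-1}$ appears, up to normalization, in Gassot's work~\cite{Ga} on travelling waves for the cubic Schr\"odinger equation on $\Hh^1$. What is new here is the use of the sign of its real part, together with the two-scale truncation. The existence part is a standard argument of the type used in~\cite{DAR}.

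\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:results} contains the statements;
\item in Section~\ref{sec:test}, we construct the test functions;
\item in Section~\ref{sec:non}, we prove the nonexistence results;
\item in Section~\ref{sec:lin}, we derive the linear estimates;
\item in Section~\ref{sec:ex}, we prove global existence and the lifespan estimates;
\item Appendix~\ref{sec:app} contains a lemma on the fractional powers of $L$.
\end{itemize}

\subsection*{Notation}

\begin{notation}
From now on, $\theta\in(1,2]$ and $p'=p/(p-1)$. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds with constants that do not depend on $t$, $g$, or on the parameters $S$, $T$, $\eps$. Double integrals are taken over $(0,\infty)\times\Hh^n$, unless a subset is indicated.
\end{notation}

\begin{notation}
The points of $\Hh^n=\mathbb C^n\times\R$ are $g=(z,s)$, with $z=x+iy$. The group law is $(z,s)(z',s')=(z+z',s+s'+\frac12(x\cdot y'-x'\cdot y))$, and
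\[ X_j=\partial_{x_j}-\frac{y_j}2\partial_s,\qquad Y_j=\partial_{y_j}+\frac{x_j}2\partial_s,\qquad L=-\sum_{j=1}^n(X_j^2+Y_j^2). \]
We use the following classical facts~\cite{F,FS}. The operator $L$ is self-adjoint, nonnegative and injective on $H^2=\{f\in L^2: Lf\in L^2\}$. Moreover,
\begin{equation}\label{eq:heat}
e^{-\tau L}f=f*h_\tau,\qquad h_\tau(z,s)=\tau^{-n-1}h_1(z/\sqrt\tau,s/\tau),
\end{equation}
where $h_1$ is a Schwartz function.
\end{notation}

\begin{notation}
With $w$ as in~\eqref{eq:poisson}, we write $w=a+ib$, so that $a\ge0$. For functions of $w$, the Lebesgue measure is $dg=c_n\,a^{n-1}\,da\,db$. We set
\[ \omega=|1+w|^{-n-2},\qquad \omega_T=|1+w/T|^{-n-2}. \]
Then $0<\omega_T\le1$, $\omega_T$ is nondecreasing in $T$, and $\int\omega_T\,dg=CT^{n+1}$. We denote by $\mathcal T$ the space of smooth functions $f$ such that $f$ and all its iterated derivatives along the fields $X_j,Y_j$ are $O(\omega)$. One has $\omega\in\mathcal T$. By Lemma~\ref{lem:frac}, $L^\theta f=O(\omega)$ for any $f\in\mathcal T$.
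\end{notation}

\begin{notation}
We fix a smooth nonincreasing function $\eta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, such that $|\eta'|+|\eta''|\lesssim\eta^{1/p}$. A high power of a standard cut-off has this property. We put $\eta_T(t)=\eta(t/T)$. The adjoint of the linear operator in~\eqref{eq:CP} is
\[ P^*=\partial_t^2+L^2-\nu L^\theta\partial_t. \]
\end{notation}

\section{Results}\label{sec:results}

We use a weak notion of solution for nonexistence, and a stronger one for existence.

\begin{definition}
Let $u_1\in L^1$ and $T_*\in(0,\infty]$. A \emph{test function} is a smooth function $\Phi\ge0$ on $[0,\infty)\times\Hh^n$ which vanishes for $t\ge T$, for some $T<T_*$, and such that each $\partial_t^k\Phi(t,\cdot)$ belongs to $\mathcal T$, uniformly in $t$. We call $u$ a \emph{weak supersolution} to~\eqref{eq:CP} on $[0,T_*)$ if $|u|^p\omega\in L^1((0,T)\times\Hh^n)$ for all $T<T_*$, and
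\begin{equation}\label{eq:weak}
\int u_1\,\Phi(0,g)\,dg+\iint|u|^p\,\Phi\le\iint u\,P^*\Phi
\end{equation}
for all test functions. It is \emph{global} if $T_*=\infty$.

For $p>2$ and $u_1\in L^1\cap L^2$, an \emph{energy solution} is a function
\[ u\in\mathcal C([0,T_*),H^2)\cap\mathcal C^1([0,T_*),L^2)\cap L^\infty_{\mathrm{loc}}([0,T_*),L^{2p}) \]
which satisfies Duhamel's formula~\eqref{eq:duhamel}.
\end{definition}

Integrating by parts, one sees that an energy solution satisfies~\eqref{eq:weak} with equality. We begin with the undamped equation.

\begin{theorem}\label{thm:undamped}
Let $\nu=0$. Let $p>1$ if $n=1$, and $1<p\le Q/(Q-4)$ if $n\ge2$. Then any global weak supersolution to~\eqref{eq:CP} satisfies
\begin{equation}\label{eq:liouville}
\int u_1\,dg+\iint|u|^p\le0.
\end{equation}
In particular, there is none if $u_1\ne0$ and $\int u_1\,dg\ge0$.
\end{theorem}

For non-effective damping, with $p_\theta$ as in~\eqref{eq:ptheta}, we have the following two results.

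\begin{theorem}\label{thm:damped}
Let $\nu=1$ and $n\ge1$. Assume that $1<p\le p_\theta$ and $(Q-4)p<Q$. Then the conclusions of Theorem~\ref{thm:undamped} hold.
\end{theorem}

\begin{theorem}\label{thm:existence}
Let $\nu=1$, $n\le3$ and $p>\max\{p_\theta,2\}$. There is $\eps_0>0$ such that, for any
\[ u_1\in\mathcal A=L^1\cap H^2\qquad\text{with}\qquad\|u_1\|_{\mathcal A}=\|u_1\|_{L^1}+\|u_1\|_{L^2}+\|Lu_1\|_{L^2}\le\eps_0, \]
problem~\eqref{eq:CP} has a unique global energy solution. It satisfies
\begin{equation}\label{eq:decay}
\|u(t,\cdot)\|_{L^p}+\|u(t,\cdot)\|_{L^{2p}}\le C(1+t)^{-\frac1\theta\left(\frac Q2\left(1-\frac1p\right)-1\right)}\|u_1\|_{\mathcal A}.
\end{equation}
\end{theorem}

If $n=1,2$, then $p_\theta>2$ and $(Q-4)p_\theta<Q$. If $n=3$ and $\theta=2$, then $p_\theta=2=Q/(Q-4)$. In these cases the two ranges meet, and we obtain the critical exponent.

\begin{corollary}
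The critical exponent for~\eqref{eq:CP} is:
\begin{itemize}
\item $\infty$, if $\nu=0$ and $n=1$;
\item $2+\theta$, if $\nu=1$ and $n=1$;
\item $(3+\theta)/2$, if $\nu=1$ and $n=2$;
\item $2$, if $\nu=1$, $n=3$ and $\theta=2$.
\end{itemize}
In the second and third cases, the critical power belongs to the nonexistence range.
\end{corollary}

\begin{example}
The spaces $\R^4$ and $\Hh^1$ have the same homogeneous dimension, and for $\theta\le1$ they give the same exponent. On $\R^4$, the critical exponent is $3$, both for the undamped plate and for the strongly damped plate ($\theta=2$). On $\Hh^1$, the corresponding values are $\infty$ and $5$.
\end{example}

On $\Hh^1$, the test functions also detect the correct blow-up time.

\begin{theorem}\label{thm:lifespan}
Let $n=1$ and $p>2$. Fix $f\in\mathcal A$ with $\int f\,dg>0$, and let $T_\eps$ be the lifespan of the energy solution with $u_1=\eps f$. Then, for small $\eps>0$,
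\begin{align*}
T_\eps&\approx\eps^{-(p-1)} &&\text{if $\nu=0$,}\\
T_\eps&\approx\eps^{-\frac{\theta(p-1)}{2+\theta-p}} &&\text{if $\nu=1$ and $p<2+\theta$,}\\
\log T_\eps&\approx\eps^{-(p-1)} &&\text{if $\nu=1$ and $p=2+\theta$.}
\end{align*}
\end{theorem}

\begin{remark}
Both $p_\theta$ and, for $n\ge2$, $Q/(Q-4)$ are larger than $(Q+2)/(Q-2)$. So Theorems~\ref{thm:undamped} and~\ref{thm:damped} show that the scaling exponent is not critical in any dimension. We do not determine the critical exponent for the undamped equation when $n\ge2$, or for the damped equation when $n\ge3$ and $(n,\theta)\ne(3,2)$. For $(n,\theta)=(3,2)$, we leave the power $p=2$ undecided.
\end{remark}

\section{Travelling waves as test functions}\label{sec:test}

A direct computation gives $X_jw=\bar z_j/(2n)$ and $Y_jw=i\bar z_j/(2n)$. Hence
\[ \sum_{j=1}^n\big((X_jw)^2+(Y_jw)^2\big)=0,\qquad Lw=-1. \]
By the chain rule, any holomorphic function $F$ satisfies
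\begin{equation}\label{eq:CR}
L[F(w)]=-F'(w).
\end{equation}
Given two scales $1\le S\le T$, we define
\[ \zeta=S+w-it,\qquad G(\zeta)=\frac S\zeta\Big(\frac T{T+\zeta}\Big)^{n+1}. \]
Notice that $\Re\zeta=S+a\ge1$. The second factor in $G$ is a cut-off at scale $T$. Since it is holomorphic, it does not spoil the equation.

\begin{lemma}\label{lem:wave}
For any $k\ge0$, the function $\partial_t^kG(\zeta)$ belongs to $\mathcal T$, locally uniformly in $t$. Moreover,
\begin{gather}
\label{eq:free}(\partial_t^2+L^2)\,G(\zeta)=0,\\
\label{eq:Gbounds}|\partial_t^kG(\zeta)|\lesssim|\zeta|^{-k}|G(\zeta)|,\qquad|L^\theta\partial_t^kG(\zeta)|\lesssim|\zeta|^{-k-\theta}|G(\zeta)|.
\end{gather}
\end{lemma}

\begin{proof}
Since $|T+\zeta|\ge|\zeta|$ when $\Re\zeta>0$, the Leibniz rule gives
\begin{equation}\label{eq:Gk}
|G^{(k)}(\zeta)|\le C_k|\zeta|^{-k}|G(\zeta)|.
\end{equation}
For fixed $S,T$ and bounded $t$, we have $G(\zeta)=O(\omega)$. An iterated derivative of $G^{(k)}(\zeta)$ along the fields $X_j,Y_j$ is a sum of terms $G^{(k+l)}(\zeta)$, each multiplied by a polynomial in $\bar z$ of degree at most $l$. Since $1+|z|\lesssim|\zeta|$, we get $G^{(k)}(\zeta)\in\mathcal T$.

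By~\eqref{eq:CR}, the operators $\partial_t$ and $L$ act on holomorphic functions of $\zeta$ as $-i\,d/d\zeta$ and $-d/d\zeta$. This proves~\eqref{eq:free} and the first bound in~\eqref{eq:Gbounds}. It also proves the second bound when $\theta=2$.

Let $\theta<2$. The function $v(\tau)=G^{(k)}(\zeta+\tau)$ belongs to $\mathcal C^1([0,\infty),L^2)\cap\mathcal C([0,\infty),H^2)$, and it solves $v'+Lv=0$. Therefore $v(\tau)=e^{-\tau L}v(0)$, and formula~\eqref{eq:subord} becomes
\[ L^\theta[G^{(k)}(\zeta)]=\frac1{\Gamma(2-\theta)}\int_0^\infty\tau^{1-\theta}\,G^{(k+2)}(\zeta+\tau)\,d\tau. \]
For $\tau\ge0$ we have $|G(\zeta+\tau)|\le|G(\zeta)|$ and $|\zeta+\tau|\approx|\zeta|+\tau$. By~\eqref{eq:Gk}, the right-hand side is bounded by a multiple of
\[ |G(\zeta)|\int_0^\infty\tau^{1-\theta}(|\zeta|+\tau)^{-k-2}\,d\tau=C|\zeta|^{-k-\theta}|G(\zeta)|.\qedhere \]
\end{proof}

The real part of $G$ may change sign, but its negative part is of size $S/T$ at most. We restore positivity by adding a stationary term of that size:
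\begin{equation}\label{eq:Phi}
\Phi=\eta_T(t)\Big(\Re G(\zeta)+A\,\frac ST\,\omega_T\Big).
\end{equation}

\begin{proposition}\label{prop:test}
There is a constant $A=A(n)$ with the following property. Let $1\le S\le T$, and assume that $T\le S^\theta$ if $\nu=1$. Then $\Phi$ is a test function whenever $T<T_*$, and
\begin{gather}
\label{eq:size}\eta_T\Big(\Re\frac S\zeta+\frac ST\Big)\omega_T\le\Phi\lesssim\eta_T\Big(\Re\frac S\zeta+\frac ST\Big)\omega_T\le2,\\
\label{eq:limit}\Big|\Phi-\eta_T\Re\frac S\zeta\Big|\lesssim\frac ST,\\
\label{eq:error}|P^*\Phi|\lesssim\eta_T^{1/p}\,\frac ST\Big(\frac1{|\zeta|^2}+\frac1{T^2}\Big)\omega_T.
\end{gather}
\end{proposition}

\begin{proof}
We only need to consider $0\le t\le T$. Then $|T+\zeta|\approx T+|\zeta|\approx|T+w|$, so that
\begin{equation}\label{eq:omegazeta}
\omega_T\approx\Big(\frac T{T+|\zeta|}\Big)^{n+2},\qquad|G(\zeta)|\approx S\Big(\frac1{|\zeta|}+\frac1T\Big)\omega_T.
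\end{equation}
Since $|T/(T+\zeta)|\le1$, we also have
\begin{equation}\label{eq:close}
\Big|G(\zeta)-\frac S\zeta\Big|\le(n+1)\frac S{|\zeta|}\,\Big|\frac T{T+\zeta}-1\Big|\le(n+1)\frac ST.
\end{equation}
This gives~\eqref{eq:limit}.

If $|\zeta|\le T$, then $\omega_T\approx1$, and~\eqref{eq:size} follows from~\eqref{eq:close} for large $A$. If $|\zeta|\ge T$, then $|G|\lesssim(S/T)\,\omega_T$ and $0\le\Re(S/\zeta)\le S/T$. So~\eqref{eq:size} again holds for large $A$. In particular, $\Phi\ge0$.

It remains to prove~\eqref{eq:error}. By~\eqref{eq:free},
\[ P^*(\eta_TG)=\eta_T''\,G+2\eta_T'\,\partial_tG-\nu\big(\eta_T'\,L^\theta G+\eta_T\,L^\theta\partial_tG\big). \]
Our assumption gives $\nu|\zeta|^{-\theta}\le\nu S^{-\theta}\le1/T$. Therefore~\eqref{eq:Gbounds} and~\eqref{eq:omegazeta} yield
\[ |P^*(\eta_TG)|\lesssim\eta_T^{1/p}\,\frac1T\Big(\frac1{|\zeta|}+\frac1T\Big)|G|\lesssim\eta_T^{1/p}\,\frac ST\Big(\frac1{|\zeta|^2}+\frac1{T^2}\Big)\omega_T. \]
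The same bound holds for $\eta_T\Re G$, because $P^*$ commutes with complex conjugation. Finally, Lemma~\ref{lem:frac} and the homogeneity of $L$ give $|L^2\omega_T|\lesssim T^{-2}\omega_T$ and $|L^\theta\omega_T|\lesssim T^{-\theta}\omega_T$. Since $\theta>1$, for any $T\ge1$ we obtain
\begin{equation}\label{eq:classical}
|P^*(\eta_T\omega_T)|\lesssim\eta_T^{1/p}\,T^{-2}\,\omega_T.
\end{equation}
This takes care of the last term in~\eqref{eq:Phi}.
\end{proof}

We now prepare the use of H\"older's inequality. For a measurable set $E\subset\{\Phi>0\}$, we put
\[ I(E)=\iint_E|u|^p\,\Phi,\qquad J(E)=\iint_E|P^*\Phi|^{p'}\,\Phi^{1-p'}, \]
and we write $I$ and $J$ when $E=\{\Phi>0\}$. By~\eqref{eq:error}, $P^*\Phi$ vanishes wherever $\Phi$ does. Thus~\eqref{eq:weak} implies
\begin{equation}\label{eq:holder}
\int u_1\,\Phi(0,g)\,dg+I\le\iint|u\,P^*\Phi|\le I^{1/p}J^{1/p'}.
\end{equation}
Let
\begin{equation}\label{eq:W}
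W=\eta_T\,\omega_T\,\Re\frac S\zeta=\eta_T\,\omega_T\,\frac{S(S+a)}{(S+a)^2+(b-t)^2},
\end{equation}
so that $W\le\Phi$.

\begin{lemma}\label{lem:J}
Under the assumptions of Proposition~\ref{prop:test}, on the set $\{\Phi>0\}$ we have
\begin{align}
\label{eq:inner}|P^*\Phi|^{p'}\Phi^{1-p'}\le|P^*\Phi|^{p'}W^{1-p'}&\lesssim S\,T^{-p'}\,|\zeta|^{-2}(S+a)^{1-p'} &&\text{if $|\zeta|\le T$,}\\
\label{eq:outer}|P^*\Phi|^{p'}\Phi^{1-p'}&\lesssim S\,T^{-1-2p'}\,\omega_T &&\text{if $|\zeta|\ge T$.}
\end{align}
As a consequence,
\begin{equation}\label{eq:J}
J\lesssim S\,T^{1-p'}\int_0^T\frac{a^{n-1}}{(S+a)^{p'}}\,da+S\,T^{n+1-2p'}.
\end{equation}
\end{lemma}

\begin{proof}
The powers of $\eta_T$ cancel, since $p'/p=p'-1$. If $|\zeta|\le T$, we use
\[ |P^*\Phi|\lesssim\eta_T^{1/p}\,ST^{-1}|\zeta|^{-2},\qquad W\approx\eta_T\,S(S+a)|\zeta|^{-2}. \]
If $|\zeta|\ge T$, we use $|P^*\Phi|\lesssim\eta_T^{1/p}ST^{-3}\omega_T$ and $\Phi\ge\eta_TST^{-1}\omega_T$. This proves~\eqref{eq:inner} and~\eqref{eq:outer}. To get~\eqref{eq:J}, we integrate them over $0\le t\le T$, noticing that
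\begin{equation}\label{eq:bint}
\int_\R|\zeta|^{-2}\,db=\frac\pi{S+a}
\end{equation}
and that $|\zeta|\le T$ implies $a\le T$.
\end{proof}

\section{Proof of the nonexistence results}\label{sec:non}

It is enough to prove~\eqref{eq:liouville}. Indeed, if $\int u_1\,dg\ge0$, then~\eqref{eq:liouville} forces $u=0$. In turn, \eqref{eq:weak} gives $u_1\le0$, and so $u_1=0$.

\subsection{Proof of Theorem~\ref{thm:undamped}}

The assumption on $p$ means that $2p'\ge n+1$. We fix $S\ge1$ and let $T\to\infty$. In this proof, the constants may depend on $S$. We claim that
\begin{equation}\label{eq:claim}
\lim_{T\to\infty}\iint|u\,P^*\Phi|=0.
\end{equation}
By~\eqref{eq:J},
\[ J\lesssim T^{1-p'}\log(2T)+T^{n+1-2p'}, \]
so $J$ is bounded. Since $\Phi\lesssim1$, inequality~\eqref{eq:holder} shows that $I$ is bounded as well. If $2p'>n+1$, which is always the case for $n=1$, then $J\to0$ and~\eqref{eq:claim} follows.

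Now let $2p'=n+1$, so that $n\ge2$ and $p'<n$. By~\eqref{eq:limit}, $\Phi\to\Re(S/\zeta)$ pointwise. Fatou's lemma gives
\begin{equation}\label{eq:finite}
\iint|u|^p\,\Re\frac S\zeta<\infty.
\end{equation}
For $\delta\in(0,1/4)$, let $E$ be the part of $\{\Phi>0\}$ where $a\ge\delta T$ and $|\zeta|\le T/\delta$, and let $E'$ be the remaining part.

On $E$ we have $\Re(S/\zeta)\ge\delta^3S/T$, so~\eqref{eq:size} gives $\Phi\lesssim\delta^{-3}\Re(S/\zeta)$. Since $E\subset\{a\ge\delta T\}$, it follows from~\eqref{eq:finite} that $I(E)\to0$ as $T\to\infty$.

On $E'$, either $a<\delta T$ or $|w|>T/(2\delta)$, and the second alternative cannot occur if $|\zeta|\le T$. By~\eqref{eq:inner}, \eqref{eq:outer} and~\eqref{eq:bint},
\[ J(E')\lesssim T^{1-p'}\int_0^{\delta T}a^{n-1-p'}\,da+\int_{\{a<\delta\}\cup\{|w|>1/(2\delta)\}}\omega\,dg\lesssim\delta^{n-p'}+\delta. \]
Applying H\"older's inequality on $E$ and on $E'$ separately, we find
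\[ \limsup_{T\to\infty}\iint|u\,P^*\Phi|\lesssim(\delta^{n-p'}+\delta)^{1/p'}. \]
Since $\delta$ is arbitrary, \eqref{eq:claim} holds in this case too.

We pass to the limit in~\eqref{eq:holder}, by dominated convergence and Fatou's lemma:
\[ \int u_1\,\Re\frac S{S+w}\,dg+\iint|u|^p\,\Re\frac S{S+w-it}\le0. \]
Both weights take values in $[0,1]$ and tend to $1$ as $S\to\infty$. This proves~\eqref{eq:liouville}.\qed

\subsection{Proof of Theorem~\ref{thm:damped}}

The assumptions on $p$ mean that
\[ \kappa:=\theta+n+1-np\ge0,\qquad\varrho:=n+1-(n-1)p>0. \]
The second inequality is equivalent to $2p'>n+1$. We study the nondecreasing function
\[ m(T)=\iint|u|^p\,\eta_T\,\omega_T,\qquad T\ge1. \]

\emph{Step 1: an upper bound.} We use $\eta_T\omega_T$ as a test function. By~\eqref{eq:classical} and H\"older's inequality,
\[ m(T)\le\|u_1\|_{L^1}+C\,m(T)^{1/p}\,T^{-2+(n+2)/p'}. \]
Hence $m(T)\lesssim1+T^{n+2-2p'}$. In particular,
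\begin{equation}\label{eq:upper}
m(T)=o(T)\qquad\text{as $T\to\infty$.}
\end{equation}

\emph{Step 2: a relation between two scales.} From now on, $\Phi$ is given by~\eqref{eq:Phi} with $T=S^\theta$. We first check that
\begin{equation}\label{eq:dominates}
\Phi\gtrsim\eta_S\,\omega_S.
\end{equation}
We have $\eta_T\ge\eta_S$, and we may assume that $t\le S$. Then $|\zeta|\le2|S+w|$, so that
\[ \Re\frac S\zeta\ge\frac{S^2}{|\zeta|^2}\ge\frac14\,\omega_S. \]
Together with~\eqref{eq:size}, this proves~\eqref{eq:dominates} for $|w|\le T$, where $\omega_T\approx1$. For $|w|\ge T$, we use instead that $\omega_S\le(S/|w|)^{n+2}\lesssim(S/T)\,\omega_T$.

Since $2p'>n+1$, we have $\int|\zeta|^{-2p'}dg=CS^{n+1-2p'}$ and $T^{n+1-2p'}\le S^{n+1-2p'}$. Therefore
\begin{equation}\label{eq:unweighted}
\int_0^T\!\!\int\Big[\frac ST\Big(\frac1{|\zeta|^2}+\frac1{T^2}\Big)\Big]^{p'}\omega_T\,dg\,dt\lesssim T^{1-p'}S^{n+1-p'}=S^{-\kappa(p'-1)}.
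\end{equation}
We insert~\eqref{eq:dominates} and~\eqref{eq:error} in~\eqref{eq:weak}, and apply H\"older's inequality with respect to $\omega_T\,dg\,dt$. By~\eqref{eq:unweighted}, we obtain
\begin{equation}\label{eq:twoscale}
m(S)\lesssim\|u_1\|_{L^1}+\big(S^{-\kappa}\,m(S^\theta)\big)^{1/p},\qquad S\ge1.
\end{equation}

\emph{Step 3: $m$ is bounded.} Suppose that $m(S)\to\infty$. For large $S$, the term $\|u_1\|_{L^1}$ in~\eqref{eq:twoscale} can be absorbed, so that $m(S^\theta)\ge cS^\kappa m(S)^p$. The function $\tilde m=c^{1/(p-1)}m$ then satisfies
\[ \tilde m(S^\theta)\ge S^\kappa\,\tilde m(S)^p,\qquad1<\tilde m(S)\le S, \]
for all $S\ge S_0$, where $S_0>1$ is large. The last inequality is due to~\eqref{eq:upper}. We set
\[ S_j=S_0^{\theta^j},\qquad\gamma_j=\frac{\log\tilde m(S_j)}{\log S_j}\in(0,1]. \]
Then $\theta\gamma_{j+1}\ge\kappa+p\gamma_j$. Since $p-\theta=\varrho-\kappa$, it follows that
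\[ \theta(\gamma_{j+1}-\gamma_j)\ge\kappa(1-\gamma_j)+\varrho\,\gamma_j\ge\varrho\,\gamma_j. \]
Thus $\gamma_j\ge(1+\varrho/\theta)^j\gamma_0\to\infty$, which contradicts $\gamma_j\le1$.

\emph{Step 4: conclusion.} By Step 3, $u\in L^p((0,\infty)\times\Hh^n)$. Let $S\to\infty$, with $T=S^\theta$. By~\eqref{eq:error} and~\eqref{eq:unweighted}, the functions $P^*\Phi$ are bounded in $L^{p'}$, because $\kappa\ge0$. They also tend to $0$ uniformly. Hence they tend to $0$ weakly in $L^{p'}$, and $\iint u\,P^*\Phi\to0$.

On the other hand, $S/T\to0$, because $\theta>1$. By~\eqref{eq:size} and~\eqref{eq:limit}, $\Phi$ is uniformly bounded and tends to $1$ pointwise. Dominated convergence and Fatou's lemma in~\eqref{eq:weak} give~\eqref{eq:liouville}.\qed

\section{Estimates for the linear problem}\label{sec:lin}

The solution to the linear problem is $K(t)u_1$, where $K(t)=k(t,L)$ and
\[ k_{tt}+\nu\lambda^\theta k_t+\lambda^2k=0,\qquad k(0,\lambda)=0,\quad k_t(0,\lambda)=1. \]
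The quantity $k_t^2+\lambda^2k^2$ is nonincreasing in $t$, so that
\begin{equation}\label{eq:energy}
|k_t|\le1,\qquad|k|\le\min\{t,\lambda^{-1}\}.
\end{equation}

Let $\Pi_j$ be the spectral projection of $L$ on $[2^j,2^{j+1})$, and let $1\le r\le2\le q\le\infty$. For a bounded Borel function $F$, we write
\[ F(L)\Pi_j=e^{-2^{-j}L}\,\big(e^{2^{1-j}L}F(L)\Pi_j\big)\,e^{-2^{-j}L}. \]
We estimate the middle factor on $L^2$, and the other two by~\eqref{eq:heat} and Young's inequality. This gives
\begin{equation}\label{eq:bernstein}
\|F(L)\Pi_j\|_{L^r\to L^q}\lesssim2^{j(n+1)\left(\frac1r-\frac1q\right)}\sup_{2^j\le\lambda<2^{j+1}}|F(\lambda)|.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $2<q<\infty$. If $\nu=0$ and $n=1$, then
\begin{equation}\label{eq:lin0}
\|K(t)f\|_{L^q}\lesssim\|f\|_{L^1}+\|f\|_{L^2}.
\end{equation}
If $\nu=1$ and $n\le3$, set $\beta(q)=\frac1\theta\big(n-\frac{n+1}q\big)>0$. Then there are $\delta\in(0,1)$ and $c>0$ such that, for $t>0$,
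\begin{align}
\label{eq:lin1}\|K(t)f\|_{L^q}&\lesssim(1+t)^{-\beta(q)}\|f\|_{L^1}+t^{-\delta}e^{-ct}\|f\|_{L^2},\\
\label{eq:lin2}\|K(t)f\|_{L^q}&\lesssim(1+t)^{-\beta(q)}\|f\|_{\mathcal A}.
\end{align}
\end{proposition}

\begin{proof}
We apply~\eqref{eq:bernstein} with $r=1$ at low frequencies ($j<0$), and with $r=2$ at high frequencies ($j\ge0$). If $\nu=0$ and $n=1$, the bound $|k|\le\lambda^{-1}$ leads to the convergent series $\sum_{j<0}2^{j(1-2/q)}$ and $\sum_{j\ge0}2^{-2j/q}$. This proves~\eqref{eq:lin0}.

Let $\nu=1$, and let $\mu_\pm$ be the roots of $\mu^2+\lambda^\theta\mu+\lambda^2=0$. Then
\[ k=\int_0^te^{\mu_+\tau}e^{\mu_-(t-\tau)}\,d\tau, \]
which equals $(e^{\mu_+t}-e^{\mu_-t})/(\mu_+-\mu_-)$ when the roots are distinct.

For $\lambda\le1$, we have $\Re\mu_\pm=-\lambda^\theta/2$ and $|\mu_+-\mu_-|\ge\sqrt3\,\lambda$. So the low frequencies contribute at most a multiple of
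\[ \sum_{j<0}2^{j\theta\beta(q)}\,e^{-t2^{j\theta}/2}\,\|f\|_{L^1}\lesssim(1+t)^{-\beta(q)}\|f\|_{L^1}. \]

If $\lambda^{\theta-1}\ge4$, the roots are real, $\mu_+-\mu_-\approx\lambda^\theta$, and $\mu_-<\mu_+=\lambda^2/\mu_-\le-\lambda^{2-\theta}$. On the compact set $1\le\lambda^{\theta-1}\le4$, their real parts are bounded above by a negative constant. Hence, for some $c>0$,
\[ |k(t,\lambda)|\lesssim\lambda^{-\theta}\exp\big(-2ct\lambda^{2-\theta}\big)\qquad\text{for $\lambda\ge1$.} \]
Put $\ell=(n+1)(1/2-1/q)$. Since $n\le3$ and $q<\infty$, we have $\ell<2$. So we may choose $\delta\in(0,1)$ with $\ell<\theta+\delta(2-\theta)$. The high frequencies then contribute at most a multiple of
\[ t^{-\delta}e^{-ct}\sum_{j\ge0}2^{j(\ell-\theta-\delta(2-\theta))}\|f\|_{L^2}\lesssim t^{-\delta}e^{-ct}\|f\|_{L^2}. \]
This proves~\eqref{eq:lin1}. If $f\in H^2$, their contribution is also bounded by a multiple of $e^{-ct}\sum_{j\ge0}2^{j(\ell-\theta-1)}\|Lf\|_{L^2}$. The series converges, and we get~\eqref{eq:lin2}.
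\end{proof}

\section{Proof of the existence and lifespan results}\label{sec:ex}

We write~\eqref{eq:CP} in the form
\begin{equation}\label{eq:duhamel}
u(t)=K(t)u_1+Nu(t),\qquad Nu(t)=\int_0^tK(t-\tau)\,|u(\tau)|^p\,d\tau.
\end{equation}
Let $p>2$. We set $\beta=\beta(p)$ if $\nu=1$, and $\beta=0$ if $\nu=0$. For $T\in(0,\infty]$, we define
\[ B(T)=1+\int_0^T(1+\tau)^{-p\beta}\,d\tau. \]

\begin{lemma}\label{lem:fixed}
Let $p>2$. Assume that $\nu=1$ and $n\le3$, or that $\nu=0$ and $n=1$. There is $c_0>0$ such that, if $\|u_1\|_{\mathcal A}^{p-1}B(T)\le c_0$, then~\eqref{eq:CP} has a unique energy solution on $[0,T)$. It satisfies
\[ \|u\|_{\mathcal X(T)}:=\operatorname*{ess\,sup}_{0<t<T}\,(1+t)^\beta\big(\|u(t)\|_{L^p}+\|u(t)\|_{L^{2p}}\big)\lesssim\|u_1\|_{\mathcal A}. \]
\end{lemma}

\begin{proof}
Let $\mathcal X(T)$ be the Banach space defined by this norm. We use Proposition~\ref{prop:linear} with $q=p$ and $q=2p$, noticing that $\beta(2p)\ge\beta(p)$. First, it gives $\|K(\cdot)u_1\|_{\mathcal X(T)}\le C_1\|u_1\|_{\mathcal A}$.

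For $u,v\in\mathcal X(T)$, H\"older's inequality gives
\[ \big\||u(\tau)|^p-|v(\tau)|^p\big\|_{L^1\cap L^2}\lesssim(1+\tau)^{-p\beta}\,\|u-v\|_{\mathcal X(T)}\big(\|u\|_{\mathcal X(T)}+\|v\|_{\mathcal X(T)}\big)^{p-1}. \]
For $t<T$, we have
\begin{align*}
\int_0^{t/2}(1+t-\tau)^{-\beta}(1+\tau)^{-p\beta}\,d\tau&\lesssim(1+t)^{-\beta}B(T),\\
\int_{t/2}^t(1+t-\tau)^{-\beta}(1+\tau)^{-p\beta}\,d\tau&\lesssim(1+t)^{-p\beta}\int_0^{t/2}(1+\tau)^{-\beta}\,d\tau\le(1+t)^{-\beta}B(T),\\
\int_0^t(t-\tau)^{-\delta}e^{-c(t-\tau)}(1+\tau)^{-p\beta}\,d\tau&\lesssim(1+t)^{-p\beta}.
\end{align*}
Therefore~\eqref{eq:lin1}, or~\eqref{eq:lin0} if $\nu=0$, yields
\[ \|Nu-Nv\|_{\mathcal X(T)}\lesssim B(T)\,\|u-v\|_{\mathcal X(T)}\big(\|u\|_{\mathcal X(T)}+\|v\|_{\mathcal X(T)}\big)^{p-1}. \]
For small $c_0$, the map $u\mapsto K(\cdot)u_1+Nu$ is a contraction on the closed ball of radius $2C_1\|u_1\|_{\mathcal A}$. Its fixed point satisfies $|u|^p\in L^\infty((0,T),L^2)$. By~\eqref{eq:energy}, it belongs to $\mathcal C([0,T),H^2)\cap\mathcal C^1([0,T),L^2)$.

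Finally, any energy solution is locally bounded in $L^2\cap L^{2p}\subset L^p$. So the distance $D(t)$ in $L^p\cap L^{2p}$ between two energy solutions satisfies $D(t)\le C\int_0^t(t-\tau)^{-\delta}D(\tau)\,d\tau$ on compact intervals, for some $\delta<1$. This implies $D=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

The condition $p>p_\theta$ is equivalent to
\[ p\beta=\frac{np-n-1}\theta>1, \]
that is, to $B(\infty)<\infty$. We apply Lemma~\ref{lem:fixed} with $T=\infty$. The bound in $\mathcal X(\infty)$ is~\eqref{eq:decay}.\qed

\subsection{Proof of Theorem~\ref{thm:lifespan}}

In the three cases of the statement, for large $T$, the quantity $B(T)$ is comparable to $T$, $T^{(2+\theta-p)/\theta}$ and $\log T$, respectively. So Lemma~\ref{lem:fixed} gives the lower bounds for $T_\eps$.

We turn to the upper bounds. Let $M=\int f\,dg>0$. By~\eqref{eq:limit},
\[ |\Phi(0,g)-1|\lesssim\min\{1,|w|/S\}+S/T. \]
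Hence there is $S_0\ge1$, independent of $\eps$, such that
\begin{equation}\label{eq:data}
\int u_1\,\Phi(0,g)\,dg\ge\frac{\eps M}2\qquad\text{if $S\ge S_0$ and $T\ge S_0S$.}
\end{equation}
Let $S$ and $T$ satisfy these conditions and those of Proposition~\ref{prop:test}, with $T<T_\eps$. Young's inequality in~\eqref{eq:holder}, followed by~\eqref{eq:J} with $n=1$, gives
\[ \eps\lesssim J\lesssim S^{2-p'}T^{1-p'}+S\,T^{2-2p'}\lesssim\big(S^{p-2}\,T^{-1}\big)^{\frac1{p-1}}. \]
Taking $S=S_0$ if $\nu=0$, and $S=T^{1/\theta}$ if $\nu=1$, we obtain the first two upper bounds.

In the critical case $\nu=1$, $p=2+\theta$, we also integrate over the scales, as in~\cite{IS}. Let $S=T^{1/\theta}$, so that $S^{2-p'}T^{1-p'}=1$. We denote by $W_T$ the corresponding function~\eqref{eq:W}. It is nondecreasing in $T$, because so are $\eta_T$, $\omega_T$, and the two factors in
\[ \Re\frac S\zeta=\frac S{S+a}\cdot\frac{(S+a)^2}{(S+a)^2+(b-t)^2}. \]
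We define
\[ V(T)=\iint|u|^p\,W_T\,\frac tT. \]
Since $p'<2$, it follows from~\eqref{eq:inner} and~\eqref{eq:bint} that
\[ \iint_{\{\Phi>0,\ |\zeta|\le T\}}|P^*\Phi|^{p'}\Big(W_T\,\frac tT\Big)^{1-p'}\lesssim S^{2-p'}T^{-p'}\int_0^T\Big(\frac tT\Big)^{1-p'}dt\lesssim1. \]
By~\eqref{eq:outer}, the region $|\zeta|\ge T$ contributes to $J$ at most a multiple of
\[ S\,T^{2-2p'}=(S/T)^{p'-1}=T^{-\sigma},\qquad\sigma=\frac{\theta-1}{\theta(p-1)}>0. \]
We apply H\"older's inequality in the two regions separately, and use~\eqref{eq:data}. For large $T<T_\eps$, this gives
\[ \frac{\eps M}2+I\le C\,V(T)^{1/p}+C\,I^{1/p}\,T^{-\sigma/p'}\le C\,V(T)^{1/p}+\frac I2+C\,T^{-\sigma}. \]
Put $T_0=\eps^{-2/\sigma}$. We may assume that $T_\eps>T_0$. For small $\eps$ and $T_0\le T<T_\eps$, the last term is $O(\eps^2)$ and can be absorbed. Thus
\begin{equation}\label{eq:crit}
(\eps+I)^p\lesssim V(T).
\end{equation}
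Let $Z(T)=\int_{T_0}^TV(R)\,dR/R$. We have $W_R\le W_T$ for $R\le T$, and $W_R=0$ for $R\le t$. Therefore
\[ Z(T)\le\iint|u|^p\,W_T\int_t^\infty\frac{t}{R^2}\,dR=\iint|u|^p\,W_T\le I. \]
Now~\eqref{eq:crit} implies $(\eps+Z(T))^p\lesssim TZ'(T)$. Integrating from $T_0$ to $T$, we obtain
\[ \log\frac T{T_0}\lesssim\int_0^\infty\frac{dZ}{(\eps+Z)^p}\lesssim\eps^{-(p-1)}. \]
Since $\log T_0\lesssim\log(1/\eps)$, the proof is complete.\qed

\appendix

\section{Fractional powers of the sub-Laplacian}\label{sec:app}

The operator $L^\theta$ is nonlocal for $\theta<2$, which is why our test functions have polynomial decay instead of compact support. Weights of this kind are used on $\R^d$ in~\cite{DAF}. We include the short proof of the estimate that we need on $\Hh^n$.

\begin{lemma}\label{lem:frac}
If $f\in\mathcal T$ and $\theta\in(1,2]$, then $|L^\theta f|\le C\omega$. Moreover, for $\theta<2$,
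\begin{equation}\label{eq:subord}
L^\theta f=\frac1{\Gamma(2-\theta)}\int_0^\infty\tau^{1-\theta}\,L^2e^{-\tau L}f\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The case $\theta=2$ is immediate, so let $\theta<2$. Since $f,Lf,L^2f\in L^2$, the integral in~\eqref{eq:subord} converges in $L^2$, and the formula follows from the spectral theorem.

The function $|g|=|w|^{1/2}$ is a homogeneous norm, so that $|gg'|\lesssim|g|+|g'|$. Also, $|g^{-1}|=|g|$ and $\omega\approx(1+|g|)^{-Q-2}$. It follows that $\omega(gg')\lesssim\omega(g)(1+|g'|)^{Q+2}$. By~\eqref{eq:heat}, for $\tau\le1$ we get
\[ |L^2e^{-\tau L}f|=|(L^2f)*h_\tau|\lesssim\omega*|h_\tau|\lesssim\omega. \]
Since $\theta<2$, this controls the integral over $(0,1)$.

The integral over $(1,\infty)$ is the convolution of $f$ with $\int_1^\infty\tau^{1-\theta}L^2h_\tau\,d\tau$. This kernel is bounded by a multiple of
\[ \int_1^\infty\tau^{-n-2-\theta}\Big(1+\frac{|w|}\tau\Big)^{-n-4}d\tau\lesssim(1+|w|)^{-n-1-\theta}\lesssim\omega. \]
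It remains to notice that $\omega*\omega\lesssim\omega$. Indeed, $\omega$ is integrable, and whenever $g=g'g''$, at least one of $|g'|$ and $|g''|$ is larger than a fixed multiple of $|g|$.
\end{proof}

\end{document}
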